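\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CD}{\mathcal D}
\newcommand{\bp}{{\bm p}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Causal localization observables in real projections exist only up to spin one}}
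\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The particles in four-dimensional Minkowski space that admit a causal, additive and Poincar\'e covariant localization observable in the lattice of real projections are determined. For polyhedral regions and finitely many particle species, these are exactly the particles of spin zero, the massive particles of spin one, and the photon. For higher integer spin, including the graviton, the four quadrants of space fail to generate the Hilbert space, so that the Brunetti-Guido-Longo map is not even finitely additive. In the massive case the observable is unique up to equivalence, without further assumptions. Lorentz symmetry does not follow from the other axioms: a one-parameter family of counterexamples is constructed, which satisfy wedge duality and violate PCT symmetry. If symplectic separation is replaced by an exact Born rule, however, then causality, translation covariance and the spectrum condition imply the Dirac equation, and with it Lorentz symmetry and spin one half.
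\end{abstract}

\section{Introduction}

Newton and Wigner asked which elementary particles have a position \cite{NW49}. In Wightman's formulation, a position is a Euclidean covariant projection-valued measure on space, and the question has a complete answer: all massive particles and the massless particle of helicity zero are localizable, and the photon is not \cite{Wig62}. These observables violate causality. By the theorems of Hegerfeldt \cite{Heg74} and Malament \cite{Mal96}, this cannot be repaired as long as the energy is positive and regions are represented by complex linear projections.

One way out is to use positive operator valued measures, see for example \cite{Cas17,Mor23,CDM26}. Another has been proposed by Lechner and de Oliveira \cite{LO26}. They represent a region by a \emph{real} linear projection, or equivalently by a closed real subspace of the Hilbert space. Separated regions are required to have symplectically orthogonal subspaces, and the subspace of a region has to be generated by those of the parts into which it is cut. They show that these axioms escape the classical No-Go arguments and lead to standard subspaces, and they propose the modular localization of Brunetti, Guido and Longo (BGL) \cite{BGL02} as a solution for every positive energy representation. Three questions receive partial answers in their work. Uniqueness is obtained under additional assumptions, Lorentz symmetry is derived for the energy-momentum spectrum only, and the Born rule holds approximately.

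\medskip

In this article we answer the question of Newton and Wigner in this causal setting, and then turn to those three questions. The answer depends on the spin. A finite collection of particles has a covariant causal localization observable on polyhedral regions if and only if it consists of
\begin{equation*}
\text{scalar particles},\qquad\text{massive particles of spin one},\qquad\text{and photons}.
\end{equation*}
The precise statement is Theorem~\ref{thm:main} in Section~\ref{sec:def}.

In Section~\ref{sec:constraints} we show that every such observable agrees with the BGL map on wedges. Results of this kind are due to Mund for massive particles \cite{Mun01}, to Morinelli for scalar representations \cite{Mor18}, and to Dybalski and Morinelli for pairs of opposite helicities \cite{DM20}; their link to spin and statistics goes back to \cite{GL95}. We include a proof covering all the cases needed here at once.

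The bound on the spin is proved in Section~\ref{sec:nogo}. From spin two on, the restriction of a Wigner representation to $\mathrm{PSL}(2,\R)$ contains a discrete series representation of extremal weight $\pm2$. Guido, Longo and Wiesbrock, following Yngvason \cite{Yng94}, found that the chiral net of this representation is not generated by the complement of four points of the circle \cite{GLW98}. We show that this defect obstructs the localization of particles in space. As a consequence, \cite[Theorem~4.3]{LO26} does not hold as stated, and free fields of integer spin $\geq2$ violate strong additivity, a property often assumed in structural work such as \cite{CM25}. The bound recalls that of Weinberg and Witten \cite{WW80}, but it involves no currents and also applies to massive particles.

Section~\ref{sec:low} treats spin zero and one. Existence follows from a Sobolev space argument, of the type known for the scalar field since Araki's work \cite{Ara64}. For massive particles we prove uniqueness without any of the assumptions (U1)--(U3) of \cite[Section~4.2]{LO26}. We then show that Lorentz covariance is not a consequence of the remaining axioms (Theorem~\ref{thm:noLorentz}). For free fields with one component, Gaier and Yngvason proved that wedge duality implies Lorentz covariance \cite{GY00}. Borchers and Yngvason expected that there are finite-component free fields with wedge duality but without PCT symmetry \cite{BY00}, and our examples confirm this.

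In Section~\ref{sec:Born} we ask for exact probabilities in place of symplectic separation. We find that the only solutions are given by the real Dirac equation (Theorem~\ref{thm:Born}). The special role of Dirac and Weyl systems for causal localization is known from work of Castrigiano and Leiseifer \cite{CL15,Cas17}, and on real Hilbert spaces from work of Pedro \cite{Ped13}. These authors assume Euclidean or Poincar\'e covariance. We assume only translations and the spectrum condition, and allow arbitrary multiplicities.

\medskip

Real projections thus describe causal localization for the spins $0$, $\frac12$ and $1$: in the symplectic lattice for $0$ and $1$, and with exact probabilities for $\frac12$. The modular theory that we use is summarized in Appendix~\ref{app:std}.

\section{Localization observables}\label{sec:def}

\subsection{Basic definitions}

Let $\Hil$ be a separable complex Hilbert space, with scalar product linear in the second argument. We identify a real orthogonal projection with its range $H$. The join $\vee$ is the closed real span, and
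\begin{equation*}
H'=\{\xi\in\Hil:\imag\langle\xi,h\rangle=0\ \ \forall h\in H\}
\end{equation*}
is the symplectic complement.

The Minkowski product is $p\cdot x=p_0x_0-\bp\bx$. As in \cite{LO26}, the causal complement $A'$ of $A\subset\R^4$ consists of the points outside $A$ that are not timelike to any point of $A$. A \emph{polyhedral region} in a spacelike hyperplane $\Sigma$ is an element of the Boolean algebra generated by the half spaces of $\Sigma$. Its boundary lies in finitely many planes, and its interior in $\Sigma$, denoted $A^\circ$, is again polyhedral.

We write $G=\R^4\rtimes\mathrm{SL}(2,\C)$. A representation has \emph{positive energy} if its energy-momentum spectrum lies in the closed forward light cone.

\begin{definition}\label{def:obs}
A \emph{causal localization observable} assigns to each polyhedral region $A$ in each spacelike hyperplane $\Sigma$ a closed real subspace $H(A)\subset\Hil$, such that
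\begin{enumerate}[(L1)]
\item $H(\emptyset)=0$ and $H(\Sigma)=\Hil$,
\item $H(A)=\bigvee_nH(A_n)$ if $A$ is the disjoint union of countably many polyhedral regions $A_n$,
\item $A\subset B'$ implies $H(A)\subset H(B)'$, and $A\subset B''$ implies $H(A)\subset H(B)$.
\end{enumerate}
It is \emph{covariant} under a unitary representation $U$ of $G$, or of a subgroup, if $U(g)H(A)=H(gA)$.
\end{definition}

Every spacetime localization observable $F$ in the sense of \cite[Definition~3.4]{LO26} gives such a map, by $H(A)=F(A'')$; see \cite[Lemmas~2.7 and~3.2]{LO26}. Our negative results therefore apply to that notion as well. Existence is claimed for polyhedral regions only.

\subsection{Localizable particles}

A \emph{particle representation} is a finite direct sum of irreducible positive energy representations of $G$ with non-trivial translations. All masses, spins and helicities are allowed, including infinite spin.

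\begin{theorem}\label{thm:main}
Let $U$ be a particle representation.
\begin{enumerate}[a)]
\item A $U$-covariant causal localization observable exists if and only if all massive summands of $U$ have spin $0$ or $1$, all massless summands have helicity $0$ or $\pm1$, and the helicities $+1$ and $-1$ occur equally often.
\item If all masses are positive, any two such observables are related by a unitary commuting with $U$. In general, this holds for their restrictions to half spaces.
\end{enumerate}
\end{theorem}

The theorem is the combination of Corollaries~\ref{cor:half} and~\ref{cor:nogo} with Propositions~\ref{prop:ex} and~\ref{prop:unique}. Some finiteness assumption is necessary. Indeed, the tensor product of a scalar observable with an infinite-dimensional orthogonal representation of the Lorentz group is again a covariant observable, and can contain arbitrarily high spins.

\section{Constraints on covariant observables}\label{sec:constraints}

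Throughout this section, $U$ is a particle representation and $H$ is a $U$-covariant causal localization observable.

\subsection{Local vectors}

For open $\CO\subset\R^4$, let $\CL(\CO)$ be the real span of the vectors $\int_Gf(g)U(g)\psi\,dg$. Here $\psi\in H(A)$ with $A$ bounded, $f\in C_c^\infty(G)$ is real, and $g\overline A\subset\CO$ for all $g\in\supp f$. These vectors are smooth, $\CL(\CO)$ is invariant under the Lie algebra of $G$, and $U(g)\CL(\CO)=\CL(g\CO)$. By (L3), spacelike separated sets have symplectically orthogonal spaces, and we have
\begin{equation}\label{eq:LH}
H(A)\subset\overline{\CL(\CO)}\ \text{ if $A$ is bounded and }\overline A\subset\CO,
\qquad
\CL(\CO)\subset H(A)\ \text{ if }\CO\subset A''.
\end{equation}
Cutting a hyperplane into small cubes, we see from (L1) and (L2) that the translates of $\CL(\CO)$ span a dense subspace whenever $\CO\neq\emptyset$.

The two Casimir operators of $G$ come from the real enveloping algebra and have finitely many eigenvalues, all real. Their joint eigenprojections are real polynomials in them, and hence preserve every $\CL(\CO)$. We may therefore study local vectors in one joint eigenspace at a time, with a fixed mass $m\geq0$.

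This eigenspace consists of the $L^2$-sections of a homogeneous Hilbert bundle, with fibres $\CF_p$, over the mass shell $X_m^+=\{p\cdot p=m^2,\ p_0>0\}$ with measure $d\bp/p_0$. Translations act by $e^{ip\cdot x}$, and smooth vectors are smooth sections. We set
\begin{equation*}
\rho_{\psi\varphi}(p):=\langle\psi(p),\varphi(p)\rangle_{\CF_p},\qquad \hat d(p):=\int d(x)e^{ip\cdot x}dx,
\end{equation*}
and write $B_r$ for the open Euclidean ball of radius $r$ around $0\in\R^4$.

\begin{lemma}\label{lem:PW}
Let $\psi,\varphi$ be smooth vectors such that $\imag\langle\psi,U(x)\varphi\rangle$ vanishes in a neighbourhood of $\{x_0=0,\ |\bx|>r\}$. Then $\rho_{\psi\varphi}=\hat d$ on $X_m^+$ for a real distribution $d$ with support in $\overline{B_r}$. This applies to $\psi,\varphi\in\CL(B_\eps)$, with $r=3\eps$.
\end{lemma}
\begin{proof}
Put $\omega=(m^2+\bp^2)^{1/2}$, $\rho_+(\bp)=\rho_{\psi\varphi}(\omega,\bp)$ and $\rho_-(\bp)=\overline{\rho_+(-\bp)}$. Then
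\begin{equation*}
\imag\langle\psi,U(x)\varphi\rangle=\int\frac{d\bp}{2i\omega}\,\big(\rho_+e^{i\omega x_0}-\rho_-e^{-i\omega x_0}\big)e^{-i\bp\bx}.
\end{equation*}
Up to constants, $a=\frac12(\rho_++\rho_-)$ and $b=\frac1{2\omega}(\rho_+-\rho_-)$ are the Fourier transforms of the Cauchy data of this function, which vanish for $|\bx|>r$. Define $d$ by $\hat d(p)=a(\bp)+p_0b(\bp)$. It has the stated support, and it is real because $\hat d(-p)=\overline{\hat d(p)}$ on $\R^4$.
\end{proof}

For local vectors, we regard $\rho_{\psi\varphi}$ as an entire function from now on. This excludes infinite spin, in line with \cite{Yng70,LMR16}.

\begin{lemma}\label{lem:span}
The fibres have finite dimension $n$. For every $p\in X_m^+$ and every non-empty open $\CO$, the values at $p$ of the vectors in $\CL(\CO)$ span $\CF_p$ over $\C$.
\end{lemma}
\begin{proof}
Suppose that we are in an eigenspace of infinite spin. Let $k\in X_0^+$, and let $N_1,N_2$ be the standard generators of the null rotations fixing $k$. There is $\kappa>0$ such that $N=N_1^2+N_2^2$ acts on smooth vectors by $(N\psi)(\lambda k)=-\kappa^2\lambda^{-2}\psi(\lambda k)$, $\lambda>0$. For local $\psi$, Lemma~\ref{lem:PW} applied to $\psi$ and $N^j\psi$ shows that $\lambda^{-2j}\rho_{\psi\psi}(\lambda k)$ is entire in $\lambda$ for every $j$. Hence $\rho_{\psi\psi}(k)=0$. So all local vectors vanish, contradicting their density. In all other cases the fibres are finite-dimensional.

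Translations do not change the complex span of the values at $p$. By density, this span is $\CF_p$ for almost every $p$, simultaneously for all $\CO$ in a countable base of the topology. The set of those $p$ for which the claim holds for all $\CO$ is thus non-empty. It is Lorentz invariant, so it equals $X_m^+$.
\end{proof}

\subsection{Wedges}

Let $W_0=\{x_1>|x_0|\}$, let $\La(t)$ be its boosts, and $j=\operatorname{diag}(-1,-1,1,1)$. Wedges are the Poincar\'e transforms of $W_0$. For a wedge, $W'$ will denote the opposite \emph{open} wedge. We write $U(\La(t))=e^{itK}$, and $g\mapsto g^j$ for the automorphism of $G$ induced by $j$.

If $U$ extends to the proper Poincar\'e group with antiunitary $U(j)$, the wedge spaces of \cite{BGL02} are
\begin{equation}\label{eq:BGL}
H_U(gW_0):=U(g)\ker\big(U(j)e^{-\pi K}-1\big),\qquad g\in G.
\end{equation}

\begin{proposition}\label{prop:BW}
All spins and helicities in $U$ are integers, and opposite helicities have equal multiplicity. The representation $U$ extends to the proper Poincar\'e group in such a way that $\overline{\CL(W)}=H_U(W)$ for all wedges $W$.
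\end{proposition}
\begin{proof}
Put $H(W):=\overline{\CL(W)}$. Suppose $\xi$ is orthogonal to $H(W_0)$, and let $\psi\in\CL(W_0)$. Then $\langle\xi,U(x)\psi\rangle$ vanishes for $x\in W_0$, and hence for all $x$ by positivity of the energy. Lemma~\ref{lem:span} gives $\xi=0$. So $H(W_0)$ is cyclic, and it is standard because $H(W_0')\subset H(W_0)'$. Let $\Delta,J$ be its modular data. They commute with the boosts $e^{itK}$.

\emph{Step 1: Borchers' theorem.} By (S3) in Appendix~\ref{app:std}, the one-parameter group $\Delta^{it}e^{2\pi itK}$ commutes with the translations and with the boosts. Trivialize the bundle along the boost orbits, which are labelled by $q=(p_2,p_3)$. Then
\begin{equation*}
\Delta=e^{-2\pi K}e^{z},
\end{equation*}
where $z$ is multiplication by a measurable field of Hermitian $n\times n$ matrices $z(q)$. Also by (S3), $(J\psi)(p)=J(p)\psi(\tilde p)$ with $\tilde p:=-jp$ and antiunitary maps $J(p):\CF_{\tilde p}\to\CF_p$. Define
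\begin{equation*}
s(p):=e^{-z(q)/2}J(p),\qquad (s\psi)(p):=s(p)\psi(\tilde p).
\end{equation*}
Let $\varphi\in\CL(W_0)$. The identity $\Delta^{1/2}\varphi=J\varphi$ holds for $\varphi$ and for $iK\varphi$. Hence, for almost every $p$, the function $t\mapsto(e^{itK}\varphi)(p)$ has a continuous extension to $0\leq\imag t\leq\pi$, analytic in the interior, with value $(s\varphi)(p)$ at $t=i\pi$.

\emph{Step 2: The continuation is smooth in $p$.} Fix $p_*\in X_m^+$. Choose $\psi_1,\ldots,\psi_n\in\CL(W_0)$ whose values form a basis both at $p_*$ and at $\tilde p_*$. By Lemma~\ref{lem:span}, a generic real linear combination of two suitable $n$-tuples has this property. Let $\Gamma=(\rho_{\psi_k\psi_l})_{kl}$ and $r_\varphi=(\rho_{\psi_k\varphi})_k$, and let $\Psi(t,p)$ be the matrix with columns $(e^{itK}\psi_k)(p)$. For $p$ near $p_*$ and small real $t$,
\begin{equation}\label{eq:ODE}
(e^{itK}\varphi)(p)=\Psi(t,p)\,\big(\Gamma^{-1}r_\varphi\big)(\La(-t)p).
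\end{equation}
For $\varphi=iK\psi_l$, this is a linear differential equation in $t$ for $\Psi$.

The entire function $t\mapsto\det\Gamma(\La(-t)p_*)$ is non-zero at $t=0$. It is also non-zero at $t=i\pi$, where it equals $\overline{\det\Gamma(\tilde p_*)}$. Join these two points by a path in the strip that avoids its zeros. Along the path, and for $p$ near $p_*$, the differential equation has coefficients holomorphic in $t$ and smooth in $p$. So $\Psi$, and with it \eqref{eq:ODE} for every $\varphi\in\CL(W_0)$, continues along the path to a function holomorphic in $t$ and jointly smooth in $(t,p)$.

For almost every $p$ this is the continuation of Step~1. Thus $s\varphi$ is smooth near $p_*$ after a change on a null set. Taking $\varphi=\psi_k$, we see that the same is true for $s(p)$.

\emph{Step 3: Equivariance.} The Lorentz Lie algebra is spanned by elements $N$ with $\La(t)N\La(-t)=e^{\nu t}N$, where $\nu\in\{0,\pm1\}$. They satisfy $jNj=(-1)^\nu N$ and act on sections as first order differential operators. By Step~2, we may continue the identity $e^{itK}N\varphi=e^{\nu t}Ne^{itK}\varphi$ to $t=i\pi$. This gives
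\begin{equation*}
sN\varphi=(jNj)\,s\varphi,\qquad\varphi\in\CL(W_0).
\end{equation*}
The map $p\mapsto\tilde p$ carries the vector field of $jNj$ to that of $N$. So the identity persists when $\varphi$ is multiplied by a smooth function, and by Lemma~\ref{lem:span} it holds for all smooth sections.

Hence $s$ is an equivariant bundle map: $sU(g)=U(g^j)s$ for $g\in G$. Since the Lorentz group is transitive on $X_m^+$, both $s$ and $s^{-1}$ are bounded. It follows that $ss^*=e^{-z}$ commutes with $U$, and that $JU(g)=U(g^j)J$.

\emph{Step 4: Conclusion.} Let $R\in\mathrm{SU}(2)$ be a rotation by $\pi$ about the $x_3$-axis. The space $H(W_0')=U(R)H(W_0)$ has modular operator $e^{2\pi K}e^z$. It is invariant under $e^{itK}$, hence under $e^{itz}$, and hence under $\Delta^{it}$. By (S2), $H(W_0')=H(W_0)'$. Comparing modular operators gives $e^z=e^{-z}$, so $z=0$. Comparing conjugations, and using $R^j=R^{-1}$, gives
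\begin{equation*}
J=U(R)JU(R)^{-1}=U(R^2)J.
\end{equation*}
So the rotation by $2\pi$ acts trivially, and $U(j):=J$ is the desired extension. Finally, the total reflection $x\mapsto-x$ is then represented by an antiunitary operator that acts fibrewise and commutes with the Lorentz group. It exchanges opposite helicities.
\end{proof}

\begin{corollary}\label{cor:half}
If $A\subset\overline W$, then $H(A)\subset H_U(W)$, with equality if also $W\subset A''$. If $A$ lies in a plane, then $H(A)=0$. The wedge spaces, and thus the restriction of $H$ to half spaces, are fixed by $U|_G$ up to a unitary commuting with $U(G)$.
\end{corollary}
\begin{proof}
We may take $W=W_0$ and, for the inclusion, $A$ bounded. For $x\in W_0$, \eqref{eq:LH} gives $U(x)H(A)\subset H_U(W_0)$, and we let $x\to0$. The statement on equality also follows from \eqref{eq:LH}. If $A$ lies in the edge of $W_0$, then $H(A)\subset H_U(W_0)\cap H_U(W_0)'\subset\ker K=0$.

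Let $J_1,J_2$ represent $j$ in two extensions. Then $v=J_2J_1$ commutes with $U(G)$, and $J_1vJ_1=v^*$. So $J_1$ commutes with the spectral projections of $v$, and a square root $w$ of $v$ formed by the functional calculus satisfies $wJ_1w^*=w^2J_1=J_2$.
\end{proof}

\section{No localization observables beyond spin one}\label{sec:nogo}

Let $S\cong\mathrm{PSL}(2,\R)$ be the connected Lorentz group of the coordinates $x_0,x_1,x_2$. It acts by M\"obius transformations on the circle of light rays $\R\cdot(1,\cos\vartheta,\sin\vartheta,0)$. On this circle, $\La(t)$ fixes $0$ and $\pi$, and $j$ acts as $\vartheta\mapsto-\vartheta$.

Consider the smooth real vector fields $f(\vartheta)\partial_\vartheta$, $f=\sum_kf_ke^{ik\vartheta}$, modulo the \emph{M\"obius fields} spanned by $1,\cos\vartheta,\sin\vartheta$. Let $\CD$ be their completion in the $S$-invariant norm
\begin{equation}\label{eq:norm}
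\|f\|^2=\sum_{k\geq2}(k^3-k)|f_k|^2 .
\end{equation}
Multiplying the positive modes by $\pm i$ gives two complex Hilbert spaces $\CD_\pm$. They carry the two square integrable irreducible representations of $S$ whose rotation weights are $2,3,\ldots$ and $-2,-3,\ldots$.

For an open arc $I$, let $H_\CD(I)$ be the closure of the fields supported in $I$. This is the one-particle net of the derivative of the $\mathrm U(1)$-current \cite{GLW98}. We use its Bisognano-Wichmann property \cite{BGL93,GLW98,Lon08}, in the following form. For either complex structure, there is $I_0\in\{(0,\pi),(-\pi,0)\}$ such that $H_\CD(I_0)$ is standard, its modular group represents $\La(-2\pi t)$, and its modular conjugation $J_\CD$ implements $g\mapsto g^j$ on $S$.

Let $W_k$ and $I_k$, $k\in\mathbb Z_4$, be the images of $W_0$ and $I_0$ under the rotation by $k\pi/2$ about the $x_3$-axis.

\begin{theorem}\label{thm:quadrants}
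Let $U$ be any (anti)unitary positive energy representation of the proper Poincar\'e group. Suppose that $U|_G$ has an irreducible subrepresentation of positive mass and spin $\geq2$, or of mass zero and helicity of modulus $\geq2$. Then
\begin{equation*}
\bigvee_{k\in\mathbb Z_4}\big(H_U(W_k)\cap H_U(W_{k+1})\big)\neq\Hil .
\end{equation*}
\end{theorem}
\begin{proof}
We first find $\CD_+$ or $\CD_-$ in $U|_S$. In the mass shell of the given subrepresentation, each slice with constant $p_3>0$ is an orbit of $S$. The stabilizer of its point with $p_1=p_2=0$ is the rotation group $\mathrm{SO}(2)$. By assumption, the fibre at this point contains an $\mathrm{SO}(2)$-weight $h$ with $|h|\geq2$, the same for all $p_3>0$. So $U|_S$ contains a multiple of the representation induced from the character $h$. One of $\CD_\pm$, from now on denoted $\CD$, has a vector $e\neq0$ of weight $h$. By square integrability, $f\mapsto(g\mapsto\langle ge,f\rangle)$ embeds $\CD$ into that induced representation.

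The $\CD$-isotypic subspace of $\Hil$ therefore has the form $\CD\otimes\mathcal K$ with $\mathcal K\neq0$. The antiunitary involutions $U(j)$ and $J_\CD$ implement the same automorphism of $S$. Hence $U(j)$ preserves this subspace, and by Schur's lemma it acts there as $J_\CD\otimes C$ with a conjugation $C$. Pairing with a $C$-invariant unit vector of $\mathcal K$ defines a bounded surjection $T:\Hil\to\CD$ that intertwines the actions of $S$ and satisfies $TU(j)=J_\CD T$. By \eqref{eq:BGL} and (S1),
\begin{equation}\label{eq:T}
T\,H_U(W_k)\subset H_\CD(I_k),\qquad k\in\mathbb Z_4.
\end{equation}

Represent each element of $\CD$ by the field with $f_0=f_{\pm1}=0$. Since $\sum_{k\geq2}(k^3-k)^{-1}<\infty$, this field is continuous, and convergence in the norm \eqref{eq:norm} implies uniform convergence. So
\begin{equation*}
\ell(f):=f(0)-f(\tfrac\pi2)+f(\pi)-f(\tfrac{3\pi}2)
\end{equation*}
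is a continuous real linear functional on $\CD$. This expression vanishes on M\"obius fields, and $\ell(\cos2\vartheta)=4$.

An element of $H_\CD(I_k)$ is, on the closed half circle complementary to $I_k$, a uniform limit of M\"obius fields. It therefore equals a M\"obius field there. If $f\in H_\CD(I_k)\cap H_\CD(I_{k+1})$, the two M\"obius fields so obtained agree on a quarter circle, so they coincide. Thus $f$ is a single M\"obius field on a closed arc containing all four points $0,\frac\pi2,\pi,\frac{3\pi}2$, and $\ell(f)=0$. By \eqref{eq:T}, the non-zero functional $\ell\circ T$ vanishes on all four spaces $H_U(W_k)\cap H_U(W_{k+1})$.
\end{proof}

For spin one, only the discrete series of extremal weight $\pm1$ occurs. Its squared norm is $\sum_{k\geq1}k|f_k|^2$, for which point evaluations are unbounded, so the argument does not apply.

\begin{corollary}\label{cor:nogo}
The conditions in Theorem~\ref{thm:main}~a) are necessary.
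\end{corollary}
\begin{proof}
Partition the time zero hyperplane into four half-open quadrants $Q_k\subset\overline{W_k}\cap\overline{W_{k+1}}$. Then $\bigvee_kH(Q_k)=\Hil$, and $H(Q_k)\subset H_U(W_k)\cap H_U(W_{k+1})$ by Corollary~\ref{cor:half}. So Theorem~\ref{thm:quadrants} excludes spins and helicities of modulus $\geq2$. The other conditions were shown in Lemma~\ref{lem:span} and Proposition~\ref{prop:BW}.
\end{proof}

The BGL map also assigns to $Q_k''$ a subspace of $H_U(W_k)\cap H_U(W_{k+1})$. For $U$ as in Theorem~\ref{thm:quadrants}, it is therefore not finitely additive. The proof of \cite[Theorem~4.3]{LO26} uses that a convex subset of a join of separated regions lies in one of these regions, and this fails when the regions touch.

There is also a consequence for fields. Take a non-zero vector in the symplectic complement of the join in Theorem~\ref{thm:quadrants}. Its Weyl operator on Fock space commutes with the algebras of all four quadrants. For the free graviton, and for free fields of any integer spin $\geq2$, these four algebras thus act reducibly.

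\section{Localization observables for spin zero and one}\label{sec:low}

\subsection{Existence}

We use the one-particle structures of three free fields. In each case a vector $u\in\Hil$ determines a real classical field
\begin{equation}\label{eq:field}
\Phi_u(x)=\imag\int\frac{d\bp}{p_0}\,a(p)u(p)\,e^{-ip\cdot x},
\end{equation}
with injective linear maps $a(p):\CF_p\to\C^N$. The local subspaces of the free field are
\begin{equation}\label{eq:HPhi}
H_\Phi(\CO):=\{u\in\Hil:\Phi_u=0\text{ on }\CO\}',\qquad\CO\subset\R^4\text{ open}.
\end{equation}
For a scalar particle of mass $m\geq0$ we take $\Phi=(\partial\phi,m\phi)$, with $\phi$ the Klein-Gordon field. For the pair of helicities $\pm1$ we take the Maxwell field strength. In both cases it is well known that the spaces \eqref{eq:HPhi} are Poincar\'e covariant, and symplectically orthogonal at spacelike separation. Moreover, $\|a(p)\|\leq Cp_0$.

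The third field is the Proca field. With a view to Section~\ref{sec:Lorentz}, we describe it as one member of a family.

\begin{example}[\bfseries Deformed Proca fields]\label{ex:Proca}
Let $m>0$ and $b\in\R$. With $e_0=(1,\mathbf 0)$, put
\begin{equation*}
k=p+ibe_0,\qquad \bar k=p-ibe_0,\qquad M^2=m^2+b^2 .
\end{equation*}
On the mass shell, $\bar k\cdot k=M^2$ is a positive constant. Hence the Hermitian form $[v,w]=-\bar v\cdot w$ on $\C^4$ is positive definite on $\CF_p:=\{v:\bar k\cdot v=0\}$. The $[\,\cdot\,,\cdot\,]$-orthogonal projection onto $\CF_p$ is the polynomial
\begin{equation*}
\Pi_b(p)v=v-M^{-2}(\bar k\cdot v)\,k .
\end{equation*}
Let $\Hil_b$ be the space of $L^2$-sections over $X_m^+$, with its natural representation of translations and rotations. Define
\begin{equation*}
H_b(\CO):=\overline{\{\Pi_b\hat f:f\in C_c^\infty(\CO,\R^4)\}}.
\end{equation*}
As $\Pi_b(-p)=\overline{\Pi_b(p)}$, the projection acts on $f$ as a real differential operator. So $\imag\langle\Pi_b\hat g,\Pi_b\hat f\rangle$ is a sum of Klein-Gordon commutators, and vanishes for spacelike separated supports. For $b=0$ this is the Poincar\'e covariant Proca field of spin one.

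A vector $u$ lies in $H_b(\CO)'$ if and only if $V(x)=\imag\int u(p)e^{-ip\cdot x}d\bp/p_0$ vanishes on $\CO$. Write $\partial^\pm=\partial\pm be_0$ and $F=\partial^+\wedge V$. Then $H_b=H_\Phi$ for $\Phi=(V,F)$, and
\begin{equation}\label{eq:Proca}
\partial^-\cdot V=0,\qquad\partial^+\wedge F=0,\qquad(\partial^-)^\mu F_{\mu\nu}+M^2V_\nu=0 .
\end{equation}
These are the Proca equations with the exterior derivative twisted by a constant one-form, as in Witten's deformation or in a linear dilaton background.

For $p=m(\cosh\theta,\by\sinh\theta)$ with $|\by|=1$, an orthonormal basis of $\CF_p$ consists of two real spatial vectors orthogonal to $\by$ and
\begin{equation}\label{eq:frame}
e_b(\theta)=\frac iM\big(m\sinh\theta,\ (m\cosh\theta-ib)\,\by\big).
\end{equation}
Since $k\wedge e_b(\theta)=iM\,e_0\wedge\by$, the map $a(p)v=(v,-ik\wedge v)$ again satisfies $\|a(p)\|\leq Cp_0$.
\end{example}

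\begin{proposition}\label{prop:ex}
For each of these fields, $A\mapsto H_\Phi(\operatorname{int}A'')$ is a causal localization observable. In particular, the conditions in Theorem~\ref{thm:main}~a) are sufficient.
\end{proposition}
\begin{proof}
Open sets contained in each other's causal complement are spacelike separated, so (L3) holds. (L1) is clear. For (L2), choose an inertial frame in which $\Sigma=\{x_0=0\}$. The bound $\|a(p)\|\leq Cp_0$ holds in every frame. By \eqref{eq:field}, $\Phi_u$ is then a continuous function of time with values in the Sobolev space $H^{-1/2}(\R^3)$. Let $g$ be its value at time zero.

In every frame, the field equations express the time derivative of each component of $\Phi_u$ through the components and their spatial derivatives. Each component also solves the Klein-Gordon equation. By finite speed of propagation, $\Phi_u$ vanishes on $\operatorname{int}A''$ if and only if $g$ vanishes on $A^\circ$.

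Now let $A$ be the disjoint union of the $A_n$, and suppose that $g$ vanishes on every $A_n^\circ$. We have to show that $Z:=\supp g\cap A^\circ$ is empty. The locally compact set $Z$ is covered by countably many planes. If it is not empty, Baire's theorem gives a test function $\chi$ such that $\chi g\in H^{-1/2}$ is non-zero and supported in one plane, say $\{x_1=0\}$. The Fourier transform of $\chi g$ is then a polynomial in $p_1$. This is impossible, because no non-zero polynomial is square integrable against $(1+\bp^2)^{-1/2}dp_1$.

The last statement follows by taking direct sums.
\end{proof}

\subsection{Uniqueness}

The wedge spaces give an upper bound for an observable on convex regions. To prove uniqueness, we also have to rule out smaller observables with the same wedge spaces.

\begin{proposition}\label{prop:unique}
Let $U$ be a particle representation with positive masses. Two $U$-covariant causal localization observables $H_1,H_2$ with the same wedge spaces coincide.
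\end{proposition}
\begin{proof}
Let $\CL_1,\CL_2$ be the two families of local vectors. It suffices to prove the following claim:
\begin{equation}\label{eq:claim}
B_r\subset A''\quad\Longrightarrow\quad\CL_2(B_\eps)\subset H_1(A)\ \text{ for small }\eps .
\end{equation}
To see this, let $A$ be a region at time zero, and apply translates of \eqref{eq:claim} at all points of $A^\circ$. We can cut $A^\circ$ into countably many half-open cubes, each with closure in one of the resulting small balls. By \eqref{eq:LH} and (L2), $H_2(A^\circ)\subset H_1(A)$. By Corollary~\ref{cor:half}, $H_2(A^\circ)=H_2(A)$. Symmetry and covariance then give $H_1=H_2$.

To prove \eqref{eq:claim}, take $u\in H_1(A)'$ and $\eta\in\CL_2(B_\eps)$, with $\eta$ in a joint Casimir eigenspace of mass $m$ and fibre dimension $n$. We must show that the smooth Klein-Gordon solution $v(x)=\imag\langle u,U(x)\eta\rangle$ vanishes at $0$.

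\emph{Step 1: Convolution equations.} Let $\psi_k,\varphi_l\in\CL_1(B_\eps)$, $1\leq k,l\leq n$, lie in the same eigenspace, and put $\Gamma=(\rho_{\psi_k\varphi_l})$. Cramer's rule gives
\begin{equation*}
\det\Gamma\cdot\eta=\sum_{k,l}(\operatorname{adj}\Gamma)_{lk}\,\rho_{\psi_k\eta}\cdot\varphi_l .
\end{equation*}
For $|\bx|>3\eps$ and small $x_0$, the balls $B_\eps$ and $B_\eps+x$ lie in opposite wedges. As the wedge spaces agree, Lemma~\ref{lem:PW} applies to $\rho_{\psi_k\eta}$ as well. So the coefficient of each $\varphi_l$ is the Fourier transform of a real distribution supported in $\overline{B_{3n\eps}}$, and $\det\Gamma\cdot\eta\in\CL_1(B_{(3n+1)\eps})$. If $(3n+1)\eps<r/2$, the translates of this vector by $x\in B_{r/2}$ lie in $H_1(A)$.

Consider the complex mass shell $X=\{p\in\C^4:p\cdot p=m^2\}$. Let $\mathcal I$ be the complex span of all functions $Y\det\Gamma$ on $X$, with $Y$ a polynomial and $\Gamma$ as above. Each $D\in\mathcal I$ is the restriction of some $\hat d$ with $\supp d\subset\overline{B_{3n\eps}}$, and we have shown that
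\begin{equation}\label{eq:conv}
\int d(y)\,v(x+y)\,dy=0,\qquad x\in B_{r/2}.
\end{equation}
The left hand side depends only on $D$, because $v$ solves the Klein-Gordon equation.

\emph{Step 2: $\mathcal I$ has no common zero.} The space $\CL_1(B_\eps)$ is invariant under the Lorentz Lie algebra. By the Leibniz rule, $\mathcal I$ is invariant under the corresponding vector fields on $X$. Since $m>0$, the set $X$ is a connected complex manifold, and these vector fields span its tangent space at every point. At a common zero, all elements of $\mathcal I$ would thus vanish to infinite order. This would give $\mathcal I=0$, contradicting Lemma~\ref{lem:span}.

\emph{Step 3: Reduction to the time axis.} The rotation average of $D\in\mathcal I$ is a function of $p_0$ alone, namely
\begin{equation*}
F_D(\zeta)=\frac1{4\pi}\int_{S^2}D\big(\zeta,\sqrt{\zeta^2-m^2}\,\by\big)\,d\by .
\end{equation*}
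This function is entire. As $|\imag\sqrt{\zeta^2-m^2}|\leq|\imag\zeta|+m$, the Paley-Wiener theorem shows that it is the Fourier transform of a distribution $f_D$ supported in $[-\delta,\delta]$, where $\delta=6n\eps$. Since $\mathcal I$ is rotation invariant, averaging \eqref{eq:conv} gives
\begin{equation*}
\int f_D(s)\,v(t+s,\mathbf 0)\,ds=0,\qquad|t|<r/2 .
\end{equation*}
Suppose all $F_D$ vanish at some $\zeta$. Since $\mathcal I$ is stable under multiplication by polynomials, the Stone-Weierstrass theorem shows that all $D\in\mathcal I$ vanish at the points $(\zeta,\sqrt{\zeta^2-m^2}\,\by)$; for $\zeta=\pm m$ this is immediate. That contradicts Step~2. For $13\delta<r/2$, Lemma~\ref{lem:conv} now yields $v(0)=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Lorentz symmetry}\label{sec:Lorentz}

By \cite[Proposition~3.13]{LO26}, translation covariance, positive energy and a strong speed limit force the energy-momentum spectrum to be Lorentz invariant. That speed limit is part of (L3). We now show that the observable itself need not be Lorentz covariant. We denote the observable of Example~\ref{ex:Proca} by $H_b$ as well.

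\begin{theorem}\label{thm:noLorentz}
Each $H_b$ is a causal localization observable, covariant under spacetime translations and rotations, with spectrum $X_m^+$. It satisfies $H_b(W')=H_b(W)'$ for all wedges. For $b\neq0$,
\begin{enumerate}[a)]
\item there is no extension of the translations to a representation of $G$ for which some covariant causal localization observable agrees with $H_b$ at time zero,
\item there is no antiunitary $\Theta$ with $\Theta U(x)=U(-x)\Theta$ and $\Theta H_b(A)=H_b(-A)$ for all $x$ and $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first sentence follows from Proposition~\ref{prop:ex}. For duality, we may assume that the edge of $W$ contains $0$. Let $u\in H_b(W')'$, and let $g_1,g_2\in C_c^\infty(W)$ be real. The four components of $\hat g_1u$ are vectors in the scalar one-particle space whose fields vanish on $W'$. By wedge duality for the scalar field \cite{Ara64,BGL02}, $\hat g_1u=\lim\hat f_l$ componentwise in $L^2$, with $f_l\in C_c^\infty(W,\R^4)$. As $\hat g_2\Pi_b$ is bounded,
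\begin{equation*}
\hat g_2\hat g_1u=\lim\Pi_b\,\widehat{g_2*f_l}\in H_b(W).
\end{equation*}
Letting $g_1,g_2$ run through approximate identities gives $u\in H_b(W)$.

Next, let $Z:\Hil_b\to\Hil_c$ be a unitary that intertwines the translations and the time zero observables. We show that $b=c$. The operator $Z$ acts by unitaries $Z(p)$ between the fibres. For $v,w\in\R^4$, consider the polynomially bounded function $\tau(p)=[\Pi_c(p)w,Z(p)\Pi_b(p)v]$. By locality, the distribution $\imag\int\tau(p)e^{ip\cdot x}d\bp/p_0$ vanishes at spacelike $x$, so its Cauchy data are supported at the origin. As in Lemma~\ref{lem:PW}, $\tau$ is then the restriction of a polynomial with $\tau(-p)=\overline{\tau(p)}$. In particular, $Z(p)$ may be taken continuous in $p$.

Fix $\by$ and use the orthonormal bases described at \eqref{eq:frame}, with constant transverse vectors. For real $\theta$ we have $e_b(\theta+i\pi)=\overline{e_b(\theta)}$. So the matrix elements of $Z(p)$ are Laurent polynomials $L$ in $e^\theta$ with $L(\theta+i\pi)=\overline{L(\theta)}$. By unitarity they are bounded on $\R$, hence constant, and hence real. At $\theta=0$, this says that the unitary $Z_0:=Z(m,\mathbf 0)$ of $\C^3$ maps the real subspace
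\begin{equation*}
E_b(\by):=\{\bx\in\R^3:\bx\by=0\}+\R\,(b+im)\,\by
\end{equation*}
onto $E_c(\by)$, for every $\by$. For non-parallel $\by_1,\by_2$, taking imaginary parts shows that $E_b(\by_1)\cap E_b(\by_2)=\R\,(\by_1\times\by_2)$. Thus $Z_0$ preserves every real line in $\R^3$, and $Z_0=\pm1$. Then $E_b(\by)=E_c(\by)$, which means $b=c$.

The same argument shows that $H_b$ is not equivalent to the sum of three scalar observables. In that case $Z_0$ would map the distinct spaces $E_b(\by)$ onto the single space $\R^3$.

a) Such an extension would be a particle representation of mass $m$ with three-dimensional fibres. By Theorem~\ref{thm:main}, the covariant observable would be equivalent to $H_0$ or to three scalar observables. Both possibilities have just been excluded.

b) Complex conjugation $C:\Hil_b\to\Hil_{-b}$ reverses the translations and maps $H_b(A)$ onto $H_{-b}(-A)$. So $Z=C\Theta$ would give $b=-b$.
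\end{proof}

After second quantization, $V$ is a free field with four components that satisfies wedge duality. It has no PCT operator for $b\neq0$, since such an operator would restrict to one on $\Hil_b$. This is an example of the kind anticipated in \cite{BY00}.

\section{An exact Born rule}\label{sec:Born}

For observables with symplectic separation, the numbers $\|E(A)\psi\|^2$, with $E(A)$ the real projection onto $H(A)$, are only approximately additive in $A$ \cite[Section~5]{LO26}. We now drop symplectic separation and require exact additivity.

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be anticommuting real orthogonal $4\times4$ matrices with $\alpha_k^2=1$ and $\beta^2=-1$. Given a real Hilbert space $\mathcal M$ and a selfadjoint operator $\mu\geq0$ on it, the real Dirac (Majorana) equation with mass operator $\mu$ is
\begin{equation}\label{eq:Dirac}
\partial_t\psi=\Big(\sum_{k=1}^3\alpha_k\partial_k+\beta\otimes\mu\Big)\psi,\qquad\psi(t)\in L^2(\R^3,\R^4\otimes\mathcal M).
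\end{equation}
We write $\mathbb B$ for the open unit ball of $\R^3$.

\begin{theorem}\label{thm:Born}
Let $U$ be a positive energy representation of $\R^4$ on $\Hil$. Let $E$ map the Borel sets of $\R^3$ to real orthogonal projections on $\Hil$, such that
\begin{enumerate}[(i)]
\item $A\mapsto\|E(A)\psi\|^2$ is a probability measure for every unit vector $\psi$,
\item $U(0,\bx)E(A)U(0,\bx)^*=E(A+\bx)$,
\item $U(te_0)E(A)U(te_0)^*\leq E(A+|t|\mathbb B)$ for $t\neq0$.
\end{enumerate}
Then there are $\mathcal M$, $\mu$ and a real linear isometry of $\Hil$ onto $L^2(\R^3,\R^4\otimes\mathcal M)$ under which $E(A)$ is multiplication by the characteristic function of $A$, spatial translations are shifts, and time translations are given by \eqref{eq:Dirac}.

In particular, $U$ extends to a unitary representation of $G$ containing only spin $\frac12$ and helicities $\pm\frac12$, and $E$ extends covariantly to all spacelike hyperplanes. Conversely, every equation \eqref{eq:Dirac} arises in this way.
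\end{theorem}
\begin{proof}
By (i), $E$ is a projection-valued measure on the real Hilbert space underlying $\Hil$. Apply the imprimitivity theorem to the complexification $\Hil\oplus\overline\Hil$ of that space. The canonical conjugation commutes with $E$ and with the translations, so it acts pointwise. We obtain $\Hil=L^2(\R^3,\CF)$ with a real Hilbert space $\CF$, where $E$ and the spatial translations have the stated form.

After Fourier transformation, the complexified time translations are multiplication by unitaries $u_t(\bp)$ on $\CF_\C$. By (iii), their matrix elements are Fourier transforms of distributions supported in $|\bx|\leq|t|$. The Paley-Wiener and Phragm\'en-Lindel\"of theorems show that $u_t$ is entire, with
\begin{equation*}
\|u_t(\bp)\|\leq e^{|t||\imag\bp|}.
\end{equation*}
So unitarity and the group law hold at every real $\bp$. Compactly supported wave functions stay in a fixed compact set for bounded times, so their Fourier transforms are pointwise continuous in $t$. Hence $u_t(\bp)=e^{ith(\bp)}$ with selfadjoint operators $h(\bp)$.

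By Bernstein's inequality, the first and second derivatives of $u_t$ along any real unit direction are bounded on $\R^3$ by $|t|$ and $t^2$. Therefore
\begin{equation*}
\frac{u_t(\bp)-u_t(0)}{it}=\sum_kp_k\,a_k(t)+O(|t|\,\bp^2),\qquad\Big\|\sum_kp_k\,a_k(t)\Big\|\leq|\bp| .
\end{equation*}
Let $a_k$ be weak limits of the $a_k(t)$ along a sequence $t\to0$, and put $a(\bp)=\sum_kp_ka_k$. For $v$ in the domain of $h_0:=h(0)$ and $w$ in the domain of $h(\bp)$, we get
\begin{equation*}
\langle h(\bp)w,v\rangle-\langle w,h_0v\rangle=\langle w,a(\bp)v\rangle .
\end{equation*}
Thus $h_0+a(\bp)\subset h(\bp)$. It follows that $a(\bp)$ is selfadjoint, and that $h(\bp)=h_0+a(\bp)$.

The spectrum of the complexified translations lies in the union of the closed forward and backward cones. This means that
\begin{equation}\label{eq:spec}
\|(h_0+a(\bp))v\|\geq|\bp|\,\|v\|
\end{equation}
for almost every $\bp$, and by continuity for every $\bp$. Letting $\bp\to\infty$ along rays, and using $\|a(\bp)\|\leq|\bp|$, we find $a(\bp)^2=\bp^2$. So the $a_k$ are anticommuting involutions. Now \eqref{eq:spec} reads
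\begin{equation*}
\|h_0v\|^2+2\real\langle h_0v,a(\bp)v\rangle\geq0\qquad\text{for all }\bp,
\end{equation*}
which forces $\real\langle h_0v,a_kv\rangle=0$. By polarization, $a_k$ preserves the domain of $h_0$ and anticommutes with $h_0$.

The evolution is real, that is, $\overline{u_t(\bp)}=u_t(-\bp)$. Hence $a_k$ and $ih_0$ preserve $\CF$. In the polar decomposition $ih_0=b\,|h_0|$, the operator $|h_0|$ commutes with $b$ and the $a_k$. On $(\ker h_0)^\perp$, the operators $a_k,b$ satisfy the relations of $\alpha_k,\beta$, which define the real Clifford algebra $M_4(\R)$. On $\ker h_0$, the $a_k$ give a representation of the real algebra $M_2(\C)$. Its only irreducible module is $\R^4$, so $b$ can be redefined on $\ker h_0$ to satisfy the same relations. Thus $\CF=\R^4\otimes\mathcal M$ and $|h_0|=1\otimes\mu$, which proves \eqref{eq:Dirac}.

The usual action of $G$ on the solutions of \eqref{eq:Dirac} is real orthogonal, and restriction of solutions to spacelike hyperplanes extends $E$ covariantly. This action preserves the spectral subspaces of the forward and backward cones in the complexification. These are $\Hil$ and $\overline\Hil$, so the action is complex linear on $\Hil$. The positive frequency Dirac solutions have spin $\frac12$ for positive mass, and helicities $\pm\frac12$ for mass zero.

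Conversely, given \eqref{eq:Dirac}, define multiplication by $i$ as the phase of the skew-adjoint generator of the evolution. Then the translations are unitary and of positive energy, and (i) and (ii) are clear. Property (iii) is the finite speed of propagation of \eqref{eq:Dirac}, together with the fact that the points at distance exactly $|t|>0$ from a given set form a null set.
\end{proof}

\appendix

\section{Standard subspaces}\label{app:std}

A closed real subspace $H\subset\Hil$ is \emph{cyclic} if $H+iH$ is dense, and \emph{standard} if both $H$ and $H'$ are cyclic. Its modular data $J_H,\Delta_H$ are then defined by the polar decomposition $J_H\Delta_H^{1/2}$ of the map $h_1+ih_2\mapsto h_1-ih_2$. We use the following facts \cite{Lon08}.

\begin{enumerate}[(S1)]
\item One has $H=\ker(J_H\Delta_H^{1/2}-1)$, $\Delta_H^{it}H=H$, and $H\cap H'\subset\ker(\Delta_H-1)$. The modular data of $H'$ are $J_H$ and $\Delta_H^{-1}$. For a unitary $Z$, those of $ZH$ are $ZJ_HZ^*$ and $Z\Delta_HZ^*$.
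\item (Takesaki's theorem.) A standard subspace contained in $H$ and invariant under all $\Delta_H^{it}$ equals $H$.
\item (Borchers' theorem \cite{Bor92}.) Let $U$ be a positive energy representation of $\R^4$ with $U(x)H\subset H$ for all $x\in\overline{W_0}$. Then
\begin{equation*}
\Delta_H^{it}U(x)\Delta_H^{-it}=U(\La(-2\pi t)x),\qquad J_HU(x)J_H=U(jx).
\end{equation*}
\end{enumerate}

\section{A lemma on convolution equations}

The following is a local version of a theorem of Schwartz on mean periodic functions \cite{Sch47}. The proof uses the classical device of the Carleman transform.

\begin{lemma}\label{lem:conv}
Let $\mathcal E$ be a family of distributions supported in $[-\delta,\delta]$ whose Fourier transforms have no common complex zero, and let $R=13\delta$. If $w\in C^\infty(\R)$ satisfies $f*w=0$ on $(-R,R)$ for all $f\in\mathcal E$, then $w=0$ on $(-\delta,\delta)$.
\end{lemma}
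\begin{proof}
Let $w_0$ equal $w$ on $[-R,R]$ and $0$ elsewhere. Then $f*w_0=c_f^++c_f^-$ with $\supp c_f^\pm\subset\pm R+[-\delta,\delta]$. Comparing supports in $g*f*w_0=f*g*w_0$ gives $g*c_f^\pm=f*c_g^\pm$ for $f,g\in\mathcal E$.

Write $\tilde f(\zeta)=\int f(t)e^{\zeta t}dt$. The quotients $C^\pm=\tilde c_f^\pm/\tilde f$ do not depend on $f\neq0$. As there are no common zeros, they are entire, and $\tilde w_0=C^++C^-$.

The function $h=e^{\mp R\zeta}C^\pm$ is a quotient of two functions of exponential type at most $\delta$. Its Nevanlinna characteristic therefore satisfies $T(r,h)\leq2\delta r+o(r)$. From $\log\max_{|\zeta|=r}|h|\leq3T(2r,h)$ we see that $h$ has type at most $12\delta$. So the Borel transform of $C^\pm$ is holomorphic outside the closed disc of radius $12\delta$ around $\pm R$.

The Borel transform of $\tilde w_0$ is the Cauchy transform $\int w_0(t)(z-t)^{-1}dt$. It agrees with the sum of the other two near infinity, and hence on the connected complement of the union of $[-R,R]$ and the two discs. It therefore has no jump across $(-\delta,\delta)$, and $w_0$ vanishes there.
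\end{proof}

\end{document}
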